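\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Recovering ancestry from mutation frequencies\\ in a birth-death branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}

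\begin{document}
\maketitle

\begin{abstract}
Tumour phylogenies are routinely inferred from the mutation frequencies in a bulk sample. We determine when this is possible in a neutral birth-death branching process, without the infinite sites assumption. Let a population of order $n$ cells be sequenced at depth $D$, and consider a mutation of frequency $f$ whose parent clone has $j$ subclones. A simple rule identifies the parent when $f\gg\max\{n^{-1/(j+1)},D^{-1/(2j+1)}\}$, and every method fails when $f$ is of smaller order. In particular, ancestry is lost below frequency $\max\{n^{-1/3},D^{-1/5}\}$, and above this frequency the optimal accuracy is an explicit staircase. When the mutation probability per site $\mu$ is polynomially larger than $1/n$, the same exponents hold with $\mu$ in place of $1/n$.
\end{abstract}

\section{Introduction}

Ever since Luria and Delbr\"uck \cite{ld}, the number of cells that carry a mutation has served as evidence about the past of a growing population. Bulk sequencing of a tumour estimates this number at every site of the genome. It does not show which mutations occur together in the same cells.

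The distribution of mutation frequencies is by now well understood. Under neutral exponential growth, the number of mutations with frequency above $f$ is of order $1/f$ \cite{durr,williams,bozic}. Cheek and Antal \cite{ca} introduced a multiple-site birth-death model in which a site may mutate repeatedly, as it does in real tumours \cite{kuipers}, and related its mean site frequency spectrum to the Luria-Delbr\"uck distribution. Later work gave limit theorems for the spectrum itself \cite{ca2,glz} and allowed for selection \cite{afgl}.

Much of the motivation for this theory is the inverse problem of learning a tumour's history from its mutation frequencies. The basic task is to decide which mutation arose on the background of which. Many methods attempt this by using the fact that a clone is at least as large as the sum of its subclones \cite{nz,trap,jiao,deshwar}. Finding a binary tree that fits given frequencies is NP-complete \cite{hmr}, and many trees can satisfy the sum inequalities even with perfect data \cite{qi,msb}. The effect of sequencing depth has been explored by simulation \cite{deshwar}. We know of no result that says how much of the genealogy of a branching population can be recovered from a bulk sample.

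Our first aim is to answer this question for the multiple-site model. We find the frequency at which recovery of a mutation's parent clone changes from possible to impossible, with no logarithmic gap, and we compute the limiting optimal accuracy between thresholds. A mutation of frequency $f$ appears in the reads once the depth is much larger than $f^{-1}$. It can be grouped with the other mutations of its clone once the depth is much larger than $f^{-3}$. But its parent cannot be found until the depth reaches order $f^{-5}$. Moreover, in a population of $n$ cells, no depth suffices for clones of $o(n^{2/3})$ cells.

Our second aim is to measure what the failure of the infinite sites assumption costs. In the regime of \cite{ca}, where each site mutates a bounded number of times on average, the thresholds are unaffected. At larger mutation probabilities $\mu$, the Luria-Delbr\"uck fluctuations at each site hide ancestry below frequency $\mu^{1/3+o(1)}$, even from an observer who counts mutants exactly.

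Two ideas come from elsewhere. Our estimator looks for frequencies that are sums of other frequencies, which is the idea behind the first generation trees of Strino et al.\ \cite{trap} and the binary tree partitions of \cite{hmr}. What we add is that this rule reaches the optimal thresholds. For the converse, we find a planted matching problem inside the branching process. Planted matchings in random hypergraphs were studied by Adomaityte et al.\ \cite{atsz} and by Villani and Yang \cite{vy}, who proved that partial recovery fails when the number of independent spurious edges per vertex diverges. Here the spurious edges are arithmetic coincidences, so they are dependent, and the rest of the tree supplies side information. We handle both features by an entropy count in the spirit of Fano's inequality.

Section \ref{sec:model} sets out the model and the inference problem. Section \ref{sec:family} describes the family of a typical mutation. Section \ref{sec:main} contains the main results, and Section \ref{sec:rec} extends them to larger mutation rates. Section \ref{sec:disc} discusses their meaning for sequencing data. All proofs are collected in Section \ref{sec:proofs}.

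\section{Multiple-site model and bulk sequencing}\label{sec:model}

The population starts from one unmutated cell. Cells independently divide at rate $a$ and die at rate $b\geq0$, where $\lambda=a-b>0$. A dividing cell is replaced by two daughters. We count a cell among its own ancestors and descendants, and use the word \emph{strict} to exclude it.

The genome has $S$ sites. Each daughter receives a mutation at each site with probability $\mu$, independently over cells and sites. Thus a \emph{mutation} is a pair $(y,i)$ of a cell and a site. A cell is \emph{mutated at $i$} if at least one of its ancestors received a mutation at $i$. This is the model of \cite[Section 7]{ca} with independent sites, except that we let the two daughters mutate independently.

The population is observed at time $t$, and \emph{living} means alive at time $t$. Write $C$ for the number of living cells, $B_i$ for the number that are mutated at $i$, and $Z_y$ for the number that descend from the cell $y$. The data are $C$ and the read counts
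\[
Y_i\sim\mathrm{Binomial}\left(D,\frac{B_i}{2C}\right),\qquad i=1,\dots,S,
\]
which are independent given the population. Here $D$ is the sequencing depth, and the factor $2$ accounts for a diploid genome. The natural estimate of $B_i$ is $\hat B_i=2CY_i/D$. We also allow $D=\infty$, by which we mean that $Y_i=\hat B_i=B_i$. If $C=0$, all of these quantities are zero.

The \emph{clone} of a mutation $(y,i)$ is the set of living descendants of $y$. Any two clones are nested or disjoint, and several mutations may share a clone. For a mutation with a non-empty clone, the \emph{parent clone} is the smallest clone that strictly contains it. Divide the parent clone into the maximal clones strictly inside it and the single cells that are left over. The number $J\geq2$ of pieces is the mutation's \emph{family size}. If there is no parent clone, put $J=\infty$.

We study mutations whose clone has between $k$ and $2k$ cells, and call them \emph{targets}. Put
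\[
n=e^{\lambda t},\qquad f=k/n,\qquad m=1/f,\qquad \theta=n\mu .
\]
So $n$ is the mean population size and $f$ is the order of a target's frequency. The parameters $S,\mu,D$ and the integer $k$ depend on $t$, and all limits are taken as $t\to\infty$ with
\begin{equation}\label{regime}
S\mu\to u\in(0,\infty),\qquad k\to\infty,\qquad f\to0 .
\end{equation}
Except in Section \ref{sec:rec} and its proof, we also assume that
\begin{equation}\label{theta}
\theta=O(1).
\end{equation}
This includes the large time small mutation limit of \cite{ca}, in which a positive fraction of the sites mutate more than once.

An \emph{estimator} is a map $\varphi$ from sites to sites, chosen as a function of the data and of the parameters. It \emph{places} the target $(x,i)$ if $\varphi(i)$ is the site of a mutation whose clone is the parent clone of $(x,i)$. Its \emph{accuracy} is the expected number of targets that it places, divided by the expected number of targets.

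\section{Family sizes}\label{sec:family}

If every daughter received a mutation, every family would have size two. Larger families arise from divisions that leave no mutation behind. Define
\[
\alpha=\frac{\lambda e^{-u}}{a+b-2be^{-u}},\qquad
\gamma=\frac{\lambda e^{-u}}{a-be^{-u}},\qquad
F(z)=\frac{1-\sqrt{1-4\alpha(1-\alpha)z}}{2\alpha}.
\]

\begin{prop}[Family of a typical mutation]\label{family}
The expected number of targets is $(ua/\lambda+o(1))m$. For each $j\geq2$, the expected number with $J=j$ is $(P_jua/\lambda+o(1))m$, where
\[
\sum_{j\geq2}P_jz^j=\frac{(1-\gamma)zF(z)}{1-\gamma F(z)}.
\]
\end{prop}

Every $P_j$ is positive, and $P_2=(1-\alpha)(1-\gamma)$. For the rates $a=0.25$ and $b=0.18$ used in \cite{ca}, with $u=1$, this gives $P_2\approx0.79$. The $P_j$ sum to one if and only if $\alpha\leq1/2$.

\section{Thresholds for recovery}\label{sec:main}

For $j\geq1$, define
\[
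f_j=\max\left\{n^{-1/(j+1)},\,D^{-1/(2j+1)}\right\}.
\]
These frequencies increase with $j$. To see where they come from, note that a clone of about $k$ cells is measured to precision
\[
\Delta_0=\max\{1,\sqrt{kn/D}\}.
\]
There are about $m^j$ ways to choose a candidate parent and $j-1$ candidate siblings for a target. Each choice adds up by chance with probability about $\Delta_0/k$. The expected number of coincidences, $m^j\Delta_0/k$, tends to zero if $f/f_j\to\infty$ and to infinity if $f/f_j\to0$.

Suppose that $f/f_j\to\infty$, and choose $\eta=\eta(t)$ with
\begin{equation}\label{eta}
\eta/\Delta_0\to\infty,\qquad m^j\eta/k\to0 .
\end{equation}
For $\eps\in(0,1/4]$, the \emph{window} is the set of sites with $\eps k\leq\hat B_i\leq k/\eps$. A \emph{relation} is a tuple $(i_0;i_1,\dots,i_q)$ of sites in the window, with $1\leq q\leq j$, such that
\[
\left|\hat B_{i_0}-\hat B_{i_1}-\dots-\hat B_{i_q}\right|\leq3(j+1)\eta .
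\]
The \emph{sum estimator} considers the relations with $q\geq2$ and $i_1=i$, picks one that minimises $\hat B_{i_0}$, and returns $\varphi(i)=i_0$. If there is no such relation, it returns $i$. Its running time is polynomial in the number of sites.

\begin{theorem}[Recovery]\label{positive}
Let $j\geq2$ and suppose that $f/f_j\to\infty$. If $\eps\to0$ sufficiently slowly, then the expected number of targets with $J\leq j$ that the sum estimator fails to place is $o(m)$.
\end{theorem}

Below the threshold each target has many plausible parents. One could still hope to choose among them, because the choices for different targets must fit into a single tree, and the data contain mutations at all other frequencies too. The next theorem rules this out.

\begin{theorem}[Impossibility]\label{negative}
Let $j\geq2$ and suppose that $f/f_j\to0$. For any estimators $\varphi=\varphi_t$, the expected number of targets with $J\geq j$ that are placed is $o(m)$.

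More strongly, fix $K<\infty$. Say that $\varphi$ \emph{links} the target $(x,i)$ if $\varphi(i)$ is the site of a mutation whose clone strictly contains that of $(x,i)$ and has at most $Kk$ cells. The expected number of targets with $J\geq j$ that are linked is $o(m)$.
\end{theorem}

Combining the two theorems with Proposition \ref{family} gives the best possible performance.

\begin{corollary}[Optimal accuracy]\label{stair}
The supremum of the accuracy over all estimators has the following limits.
\begin{enumerate}
\item If $f/\max\{n^{-1/3},D^{-1/5}\}\to0$, the limit is $0$.
\item If $f/f_j\to\infty$ and $f/f_{j+1}\to0$ for some $j\geq2$, the limit is $P_2+\dots+P_j$.
\end{enumerate}
\end{corollary}

\begin{remark}
As $u\to\infty$, we have $P_2\to1$. So when divisions carry many mutations, almost the whole staircase is a single step at $\max\{n^{-1/3},D^{-1/5}\}$.
\end{remark}

The clones themselves can be told apart well below this step.

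\begin{prop}[Resolving clones]\label{cluster}
Suppose that $f/\max\{n^{-1/2},D^{-1/3}\}\to\infty$, and choose $\eta$ as in \eqref{eta} with $j=1$. Apart from an expected number $o(m)$ of targets $(x,i)$, the sites $i'$ with $|\hat B_{i'}-\hat B_i|\leq6\eta$ are exactly the sites of the mutations that have the same clone as $(x,i)$.
\end{prop}

\section{Frequent recurrent mutation}\label{sec:rec}

Now drop \eqref{theta}. The count $B_i$ at a target's site then includes the clones of many later mutations at the same site. Their total is a Luria-Delbr\"uck random variable, which fluctuates on the scale $\theta$.

\begin{theorem}[Large mutation rates]\label{recurrent}
Assume \eqref{regime}, and let $\mu=n^{-\kappa+o(1)}$ and $f=n^{-\omega+o(1)}$ with $0<\omega<\kappa<1$. Let $j\geq2$.
\begin{enumerate}
\item If $\omega<\kappa/(j+1)$ and $Df^{2j+1}\to\infty$, then the conclusion of Theorem \ref{positive} holds for a suitable $\eta$.
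\item If $\omega>\kappa/(j+1)$, then the conclusions of Theorem \ref{negative} hold for every $D$, including $D=\infty$.
\end{enumerate}
\end{theorem}

At the level of exponents, the lowest frequency at which ancestry can be recovered is therefore
\[
\max\left\{n^{-1/3},\ \mu^{1/3},\ D^{-1/5}\right\}.
\]
The three terms come from the discreteness of cells, from recurrent mutation, and from sequencing noise.

\section{Discussion}\label{sec:disc}

One bulk sample does contain genealogical information, even under neutrality. The sum inequalities alone leave many trees \cite{qi,msb}; for instance, a chain fits any single sample. In a growing population, however, a large clone is typically the exact union of a few subclones when $u$ is not small. Theorem \ref{positive} shows that these identities can be found despite cell death and recurrent mutation.

The cost in depth is severe. Halving the threshold $D^{-1/5}$ requires $32$ times as many reads. Its value is about $0.4$ at $D=100$ and $0.1$ at $D=10^5$, and it reaches $0.01$ only at $D=10^{10}$. These figures indicate orders of magnitude, since our results are asymptotic. Between $D^{-1/3}$ and $D^{-1/5}$, in a sufficiently large population, the data show well separated clusters of mutations. Yet any tree drawn on these clusters gives almost all of them the wrong parent.

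Cheek and Antal found that violations of the infinite sites assumption are common \cite{ca}, but have little effect on frequencies at the scale of population fractions \cite{ca2}. Theorem \ref{recurrent} locates the scale at which they affect the genealogy. They become the limiting factor when $\mu$ exceeds both $1/n$ and $D^{-3/5}$. For point mutations at ordinary depths, sequencing noise is by far the larger obstacle.

Our results concern a single sample from a neutral population, with reads that each cover one site. Multiple regions, long reads and single cells provide other kinds of information. We have not treated selection or spatial growth, and we have not determined the accuracy when $f$ is a constant multiple of $f_j$.

\section{Proofs}\label{sec:proofs}

The letter $c$ denotes a finite constant that does not depend on $t$ and may change from line to line. We write $X=O_P(v)$ if $X/v$ is tight, and $X=o_P(v)$ if $X/v\to0$ in probability. Put $p=\lambda/a$, and define $T$ by
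\[
e^{\lambda T}=m,\qquad\text{so that}\qquad e^{\lambda(t-T)}=k .
\]

Let $Z(s)$ be the size at time $s$ of the process started from one cell. It is classical \cite[Chapter III]{an} that $\PP[Z(s)>0]=p(s):=\lambda/(a-be^{-\lambda s})$, and that given $Z(s)>0$ the size is geometric on $\{1,2,\dots\}$ with mean $e^{\lambda s}/p(s)$. Also, $e^{-\lambda s}Z(s)$ converges almost surely, and given non-extinction its limit is exponential with mean $1/p$. Hence, for integers $z\geq1$,
\begin{equation}\label{geo}
\PP[Z(s)=z\mid Z(s)>0]\leq e^{-\lambda s},\qquad
\PP[Z(s)\geq z]\leq\exp\left(-p(z-1)e^{-\lambda s}\right),
\end{equation}
and $\EE[Z(s)^2]\leq ce^{2\lambda s}$. Daughters are born at mean rate $2ae^{\lambda v}$ at time $v$. Integrating over $v$ shows that, for the process observed at time $s$,
\begin{equation}\label{sums}
\EE\,\#\{y:Z_y\geq z\}\leq\frac{ce^{\lambda s}}{z},\qquad
\EE\sum_yZ_y=(1+2as)e^{\lambda s},\qquad
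\EE\sum_yZ_y^2\leq ce^{2\lambda s}.
\end{equation}

\begin{lemma}\label{noise}
Consider a set of cells, determined by the genealogy, in which the expected number of cells with $Z_y\geq z$ is at most $\nu/z$ for all $z\geq1$. Let $\zeta_i$ be the sum of $Z_y$ over the cells of the set that receive a mutation at $i$. Then, for $z\geq1$,
\[
\PP[\zeta_i\geq z]\leq\mu\nu\,\frac{1+\log z}{z},\qquad \EE\log(1+\zeta_i)\leq2\mu\nu .
\]
Moreover, with $y$ ranging over the set,
\begin{equation}\label{second}
\EE\Big[\sum_i\zeta_i^2\,\Big|\,\text{genealogy}\Big]\leq S\mu\sum_yZ_y^2+S\mu^2\Big(\sum_yZ_y\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\psi$ is increasing and concave with $\psi(0)=0$, then it is subadditive, so
\[
\EE\psi(\zeta_i)\leq\mu\,\EE\sum_y\psi(Z_y)\leq\mu\nu\int_0^\infty\frac{\psi'(v)}{\max\{1,v\}}\,dv .
\]
Take $\psi(v)=\min\{v,z\}$ and $\psi(v)=\log(1+v)$. For \eqref{second}, expand the square.
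\end{proof}

\subsection*{Proofs for Section \ref{sec:family}}

We use the standard spine description of a typical cell (see \cite{hr}). For $0<T+\rho<t$, let $\PP_\rho$ be the following law. One line of descent, the \emph{spine}, divides at the points of a Poisson process of rate $2a$ on $(0,T+\rho)$, and again at time $T+\rho$, when the spine cell $x$ is born. The cell $x$ and all daughters that leave the spine start independent copies of the birth-death process. The cell $x$ receives a distinguished mutation at a uniformly chosen site. All other mutations, and the reads, are generated as usual.

The expected density of cells born at time $r$ whose lineage has exactly $l$ earlier divisions, at specified times, is $(2a)^{l+1}e^{-(a+b)r}=2ae^{\lambda r}\cdot(2a)^le^{-2ar}$. So for any event $E$ concerning the population, the data and a distinguished mutation,
\begin{equation}\label{spine}
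\EE\,\#\{\text{targets for which $E$ holds}\}=2aS\mu\,m\int e^{\lambda\rho}\,\PP_\rho[E,\ k\leq Z_x\leq2k]\,d\rho .
\end{equation}
By \eqref{geo}, the integrand is at most $e^{\lambda\rho}\exp(-pe^{\lambda\rho}/2)$, which is integrable on $\mathbb{R}$. We may therefore take limits for each fixed $\rho$.

Fix $\rho$. Measure time from the birth of $x$, extend the spine backwards for ever, and run all the side processes for ever. We call the result the \emph{limit tree}. The genealogy under $\PP_\rho$ is the part that descends from the spine at time $-T-\rho$, observed at time $t-T-\rho$. The numbers of mutations per cell converge in law, to Poisson$(u)$ for cells other than $x$, and we couple them so that each is eventually constant. Almost surely, for every cell $y$,
\[
Z_y/k\to W_y<\infty .
\]
Here $W_y>0$ exactly when $y$ is \emph{prolific}, meaning that it has an infinite line of descent. Also $W_y\to\infty$ as $y$ moves back along the spine, because a side process started $s$ time units before $x$ contributes $e^{\lambda s}$ times an independent copy of $W_x$.

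Cells that have the same non-empty set of living descendants form a chain, which we call an \emph{edge}. The edges form a binary tree. An edge is \emph{marked} if one of its cells received a mutation, so marked edges correspond to non-empty clones. The parent clone corresponds to the nearest marked edge above the edge of $x$. To find $J$, explore downwards from this parent edge, stop at marked or terminal edges, and count the stops.

Make the same definitions in the limit tree, with infinite lines of descent in place of living descendants. Suppose that $x$ is prolific. Then almost surely every edge is finite, no edge is terminal, and the parent edge exists. Any finite part of this tree of edges agrees with the tree at time $t$ for all large $t$. Thus $J$ converges almost surely in $\{2,3,\dots,\infty\}$, and the size of the parent clone divided by $k$ has a finite limit.

\begin{proof}[Proof of Proposition \ref{family}]
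We have $\PP[1\leq W_x\leq2]=p\exp(-pe^{\lambda\rho})-p\exp(-2pe^{\lambda\rho})$. Its integral against $e^{\lambda\rho}d\rho$ is $1/(2\lambda)$, so \eqref{spine} gives the first claim.

Given that $x$ is prolific, the limiting $J$ is independent of $W_x$, and its law does not depend on $\rho$. A prolific cell off the spine has two prolific daughters with probability $\lambda/(a+b)$, and otherwise has one. So the probability that an edge off the spine is unmarked is the solution $\alpha$ of $\alpha=e^{-u}(\lambda+2b\alpha)/(a+b)$. The generating function of the number of stops at or below such an edge solves $F=(1-\alpha)z+\alpha F^2$ with $F(0)=0$.

Each daughter that leaves the spine is prolific with probability $p$. So the spine edges above the edge of $x$ are independently unmarked with probability $\gamma$, where $\gamma=e^{-u}(p+(1-p)\gamma)$. The number of edges that branch off between the parent edge and the edge of $x$ therefore equals $l\geq1$ with probability $(1-\gamma)\gamma^{l-1}$. These edges contribute independently to $J$, and the edge of $x$ contributes one. Summing $(1-\gamma)\gamma^{l-1}zF(z)^l$ over $l$ finishes the proof.
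\end{proof}

\subsection*{Proofs for Section \ref{sec:main}: recovery}

Let $j\geq1$ and $f/f_j\to\infty$, and work under $\PP_\rho$ for a fixed $\rho$. We use \eqref{theta} only through its consequences
\begin{equation}\label{weak}
\mu\log^2n\to0,\qquad\theta\log^2k=O(k),\qquad\theta(\log\eta)/\eta\to0 .
\end{equation}

\begin{lemma}\label{count}
We have $C=O_P(n)$ and $\sum_i\min\{1,B_i^2/k^2\}=O_P(m)$.
\end{lemma}

\begin{proof}
Summing over the processes that leave the spine, including that of $x$, gives $\EE_\rho C\leq cn$. By \eqref{sums}, it also shows that the expected number of cells off the spine with $Z_y\geq z$ is at most $cn/z$. The spine has $O_P(\log m)$ cells. So only $O_P(m)$ sites have a mutation on the spine or on a cell with $Z_y\geq k$.

At every other site $B_i\leq\zeta_i$, where $\zeta_i$ is formed from the cells off the spine with $Z_y<k$. For these cells, $\sum Z_y^2=O_P(nk)$ and $\sum Z_y=O_P(n\log k)$. By \eqref{second} and \eqref{weak}, $\sum_i\zeta_i^2=O_P(nk+n\theta\log^2k)=O_P(mk^2)$.
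\end{proof}

Fix $\eps\in(0,1/4]$ and $A>|\rho|$. Let $y_0$ be the spine cell alive at time $T-A$. Call a mutation on a strict descendant of $y_0$ \emph{inner} if that cell is born by time $T+2A$, and \emph{late} otherwise. Let $\cI$ be the set of sites of inner mutations. For each descendant of $y_0$ alive at time $T+2A$, take the set of its living descendants, and call this set an \emph{atom} if it is non-empty. The clone of an inner mutation is a union of atoms. The numbers of atoms and of inner mutations are $O_P(1)$. Below, $\delta(A)$ denotes a quantity that does not depend on $t$ and tends to zero as $A\to\infty$.

\begin{lemma}\label{genuine}
With probability at least $1-\delta(A)-o(1)$, either $Z_x=0$ or all of the following hold.
\begin{enumerate}
\item Each $i\in\cI$ has exactly one inner mutation, and the size $b_i$ of its clone satisfies $|\hat B_i-b_i|\leq3\eta$.
\item Every atom has more than $6\eta$ cells.
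\item In every relation $(i_0;i_1,\dots,i_q)$ where $i_1$ is the distinguished site, all the sites are in $\cI$, and the inner clones at $i_1,\dots,i_q$ partition the inner clone at $i_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: recurrent mutation.} Call $i$ a \emph{trunk site} if $y_0$ is mutated at $i$. Let $O_i$ be the number of living cells that are mutated at $i$ and do not descend from $y_0$. Let $\Lambda_i$ be the sum of the clone sizes of the late mutations at $i$. Put $\cO=\{i:O_i\geq\eps k/12\}$. By Lemma \ref{count}, $|\cO|=O_P(m)$. We claim that, with probability at least $1-\delta(A)-o(1)$,
\begin{itemize}
\item[(a)] $Z_{y_0}>3k/\eps$;
\item[(b)] the inner mutations have distinct sites, which are not trunk sites and have $O_i\leq\eta$;
\item[(c)] $\Lambda_i\leq\eta$ for all $i\in\cI\cup\cO$;
\item[(d)] $\Lambda_i<\eps k/12$ for all $i$.
\end{itemize}
Claim (a) holds because $W_y\to\infty$ along the spine. For (b), there are $O_P(1)$ inner mutations, and their sites are uniform and independent of the trunk sites and of $(O_i)$. A given site is a trunk site with probability $O(\mu t)$. By Lemma \ref{noise}, it is a non-trunk site with $O_i>\eta$ with probability at most $c\theta(1+\log\eta)/\eta$. Both bounds tend to zero, and $S\to\infty$.

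The expected number of descendants of $y_0$ alive at time $T+2A$ is at most $ce^{3\lambda A}$. So by \eqref{sums}, the descendants born after that time satisfy
\[
\EE\,\#\{y:Z_y\geq z\}\leq\frac{ce^{\lambda A}k}{z},\qquad \sum_y Z_y=O_P(k\log k),\qquad\EE\sum_y Z_y^2\leq ce^{-\lambda A}k^2,
\]
with $c$ independent of $A$. For (c), condition on $\cI$, $\cO$ and the descendants of $y_0$ at time $T+2A$. Lemma \ref{noise} and a union bound show that (c) fails with conditional probability $O_P(m\mu k(1+\log\eta)/\eta)$, which is $o_P(1)$ because $m\mu k=\theta$. By \eqref{second} and \eqref{weak}, (d) fails with probability at most $c\eps^{-2}e^{-\lambda A}+o(1)$.

Assume (a)--(d) and that $t$ is large. Then $\cI$ and $\cO$ are disjoint. Put $b_i=O_i$ for $i\in\cO$. Trunk sites have $B_i>3k/\eps$. Every other site satisfies
\begin{equation}\label{approx}
|B_i-b_i|\leq2\eta\quad\text{if }i\in\cI\cup\cO,\qquad B_i<\eps k/6\quad\text{otherwise}.
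\end{equation}

\emph{Step 2: sequencing noise.} This step is trivial if $D=\infty$. Given the population and its mutations, $\hat B_i$ has mean $B_i$ and variance at most $2CB_i/D$. For $i\in\cI$ the variance is $O_P(\Delta_0^2)$, so part 1 follows from \eqref{eta} and \eqref{approx}.

Next we show that, with probability $1-o(1)$, every site in the window has
\begin{equation}\label{window}
\eps k/6\leq B_i\leq3k/\eps .
\end{equation}
Since $f/f_1\to\infty$, we have $D/m^3\to\infty$. There are $O_P(m)$ sites with $B_i>3k/\eps$. By Chebyshev's inequality, each enters the window with conditional probability at most $cC/(Dk)=O_P(m/D)$, and so with high probability none does. Put $v=\eps kD/(2C)$, so that $v/m\to\infty$ in probability. If $B_i<\eps k/6$ and $v\geq2$, Chernoff's bound shows that $i$ enters the window with conditional probability at most
\[
\left(\frac{eB_i}{\eps k}\right)^v\leq2^{2-v}\left(\frac{eB_i}{\eps k}\right)^2 .
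\]
By Lemma \ref{count}, these bounds sum to $2^{-v}O_P(m)=o_P(1)$. This proves \eqref{window}. In particular, the window lies in $\cI\cup\cO$ and contains no trunk site.

\emph{Step 3: coincidences.} Let $\mathcal H$ record the history and mutations of all cells that do not descend from $y_0$, those of the descendants of $y_0$ up to time $T+2A$, and which of the latter cells have living descendants. Given $\mathcal H$, the sizes of the atoms are independent, and by \eqref{geo} their point probabilities are at most $e^{2\lambda A}/k$. As $\eta/k\to0$, part 2 follows.

There are $O_P(m^j)$ tuples $(i_0;i_1,\dots,i_q)$ of sites in $\cI\cup\cO$ with $q\leq j$ and with $i_1$ the distinguished site. For each tuple,
\[
\Sigma=b_{i_0}-b_{i_1}-\dots-b_{i_q}
\]
is an $\mathcal H$-measurable integer plus a linear combination of the atom sizes with $\mathcal H$-measurable integer coefficients. Call the tuple \emph{balanced} if all of these coefficients vanish.

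Let $\psi(z)=\min\{1,\eta^2/z^2\}$, so that $\sum_{z\in\mathbb{Z}}\psi(z)\leq c\eta$. For an unbalanced tuple, $\Sigma$ has conditional point probabilities at most $e^{2\lambda A}/k$. Therefore
\[
\sum_{\text{unbalanced}}\psi(\Sigma)=O_P(m^j\eta/k)=o_P(1).
\]
Consider a tuple whose sites satisfy \eqref{window}. By \eqref{approx}, it is a relation only if the signed sum of its errors $\hat B_i-B_i$ has modulus at least $|\Sigma|-5(j+1)\eta$. This signed sum has variance at most $cCk/D=O_P(\eta^2)$. By Chebyshev's inequality, the conditional probability of a relation is at most $O_P(1)\psi(\Sigma)$, uniformly over the tuples. So with high probability no unbalanced tuple is a relation.

Finally, take a balanced relation. The clone of $x$ contains an atom, so $i_0\in\cI$, and the inner clones at those of $i_1,\dots,i_q$ that lie in $\cI$ partition the inner clone at $i_0$. By part 1, their estimated sizes cancel up to $O(\eta)$. A term from $\cO$ would then leave a discrepancy of at least $\eps k-O(\eta)$, which is impossible in a relation. This proves part 3.
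\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Consider the limit tree on the event that $x$ is prolific and $J\leq j$. The parent edge and the $J$ edges where the exploration stops are marked, contain finitely many cells, and have positive finite values of $W$. Hence, outside an event of probability at most $\delta'(\eps)+\delta(A)+o(1)$, where $\delta'(\eps)\to0$ as $\eps\to0$, these $J+1$ clones belong to inner mutations and have sizes in $[2\eps k,k/(2\eps)]$.

Suppose also that the conclusions of Lemma \ref{genuine} hold. By part 1, sites of these clones form a relation with $q=J$ and with $i_1$ the distinguished site. By part 3, in any other relation with the same $i_1$ and $q\geq2$, the inner clone at $i_0$ strictly contains the clone of $x$, and so contains the parent clone. If it is not the parent clone, it has an extra atom, and by parts 1 and 2 its estimated size is larger. So the sum estimator places the distinguished mutation.

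Let $t\to\infty$ and then $A\to\infty$, and apply \eqref{spine}. For fixed $\eps$, the expected number of unplaced targets with $J\leq j$, divided by $m$, has an upper limit that tends to zero with $\eps$. A diagonal argument lets $\eps$ depend on $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cluster}]
Apply Lemma \ref{genuine} with $j=1$ and $\eps=1/4$. If $(x,i)$ is a target and $|\hat B_{i'}-\hat B_i|\leq6\eta$, then $(i';i)$ is a relation, so the two inner clones are equal. Conversely, outside an event of probability $\delta(A)+o(1)$, every mutation on the edge of $x$ is inner, and part 1 applies to it. Conclude by \eqref{spine}.
\end{proof}

\subsection*{Proofs for Section \ref{sec:main}: impossibility}

We will cut $j$ subtrees from each of many families and shuffle them. The observer is shown the subtrees and everything that remains, and has only to put them back. We begin with the matching problem that results.

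Write $\HH$ for entropy and $\II$ for mutual information. We use two consequences of the non-negativity of relative entropy \cite{ct}. First, $\HH(X\mid X')\leq-\EE\log q_{X'}(X)$ for any sub-probability kernel $q$. In particular, a non-negative integer variable $V$ satisfies
\begin{equation}\label{ent}
\HH(V)\leq1+\log(1+\EE V),\qquad \HH(V)\leq1+2\EE\log(1+V).
\end{equation}
Second, $\II(X;X'\mid X'')$ is at most the expected relative entropy of the law of $X'$ given $(X,X'')$ with respect to any law that depends only on $X''$.

Let $\beta_{h,l}$, for $1\leq h\leq M$ and $1\leq l\leq j$, be independent random elements of a countable set, each element of which has a size $|\beta|\in\mathbb{N}$. Suppose that, for a probability measure $Q$ and a constant $K_0$,
\begin{equation}\label{hyp}
\PP[\beta_{h,l}\in\cdot\,]\leq K_0Q,\qquad\EE|\beta_{h,l}|\leq K_0k,\qquad\max_z\PP[|\beta_{h,l}|=z]\leq K_0/k .
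\end{equation}
Let $\pi=(\pi_1,\dots,\pi_j)$ be uniform permutations of $\{1,\dots,M\}$, independent of each other and of $\beta$. Define the shuffled array $\tilde\beta$ by $\tilde\beta_{\pi_l(h),l}=\beta_{h,l}$. For an integer $\Delta\in[1,k]$, put
\[
X_h=\sum_{l=1}^j|\beta_{h,l}|,\qquad R_h=\lfloor X_h/\Delta\rfloor,\qquad L=M^j\Delta/k .
\]

\begin{lemma}[Shuffling]\label{shuffle}
Let $\Xi$ be a discrete random variable with $\II(\pi;\Xi\mid\tilde\beta,R)\leq\iota M$. Let $g:\{1,\dots,M\}\to\{0,\dots,M\}$ be determined by $(\tilde\beta,R,\Xi)$, and put $\chi=M^{-1}\sum_h\PP[g(\pi_1(h))=h]$. Then
\[
\chi\log\frac{\min\{L,M\}}{2}\leq\iota+c,
\]
where $c$ depends only on $j$ and $K_0$.
\end{lemma}

\begin{proof}
We may assume that $L\geq2$. Comparison with $Q^{\otimes jM}$ gives $\II(\pi;\tilde\beta)\leq jM\log K_0$. By \eqref{ent}, $\HH(R)\leq M(\log(k/\Delta)+c)$. As $\HH(\pi)=j\log M!\geq jM(\log M-1)$, the chain rule gives
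\begin{equation}\label{lower}
\HH(\pi\mid\tilde\beta,R,\Xi)\geq M(\log L-\iota-c).
\end{equation}

We now bound the same entropy from above. Let $\cL_h$ be the set of $w\in\{1,\dots,M\}^j$ with $\lfloor\sum_l|\tilde\beta_{w_l,l}|/\Delta\rfloor=R_h$, and let $\cL_h(v)$ be the subset with $w_1=v$. The true tuple $\pi(h)=(\pi_1(h),\dots,\pi_j(h))$ lies in $\cL_h$. Any other tuple involves some $\beta_{h',l}$ with $h'\neq h$. Given $\pi$ and all the other elements of $\beta$, the tuple lies in $\cL_h$ only if $|\beta_{h',l}|$ takes one of $\Delta$ values. Hence
\begin{equation}\label{lists}
\EE|\cL_h|\leq1+K_0L,\qquad\EE|\cL_h(\pi_1(h))|\leq1+K_0L/M .
\end{equation}

Define a sub-probability measure on $\cL_h$ by
\[
q_h(w)=\frac{1}{2|\cL_h|}+\frac{1_{\{g(w_1)=h\}}}{2|g^{-1}(h)|\,|\cL_h(w_1)|},
\]
where the second term is zero if $g(w_1)\neq h$. Let $E_h=\{g(\pi_1(h))=h\}$. Keeping the second term on $E_h$ and the first term elsewhere,
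\[
-\log q_h(\pi(h))\leq\log2+|g^{-1}(h)|+1_{E_h^c}\log|\cL_h|+1_{E_h}\log|\cL_h(\pi_1(h))| .
\]
Apply $\log z\leq\log z_0+z/z_0$ to the last two terms, with $z_0=1+L$ and $z_0=1+L/M$ respectively. Take expectations and sum over $h$, using \eqref{lists} and $\sum_h|g^{-1}(h)|\leq M$. By subadditivity of entropy,
\[
\HH(\pi\mid\tilde\beta,R,\Xi)\leq M\left(\log(1+L)-\chi\log\frac{1+L}{1+L/M}+c\right).
\]
Compare this with \eqref{lower}, and note that $(1+L)/(1+L/M)\geq\min\{L,M\}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
In the limit tree, the size of the parent clone divided by $k$ has a finite limit. So by \eqref{spine} it suffices to prove the statement about linking, for each fixed $K$.

\emph{Step 1: patterns.} Let $A>0$. For a target $(x,i)$ born in $(T-A,T+A]$, let $y_0$ be the ancestor of $x$ alive at time $T-A$. Call the target \emph{covered} if $Z_{y_0}>Kk$ and there are strict descendants $e_1,\dots,e_j$ of $y_0$, none an ancestor of another, such that
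\begin{itemize}
\item[(P1)] each $e_l$ is born by time $T+A$ and has living descendants;
\item[(P2)] no cell strictly between the last common ancestor of $e_1,\dots,e_j$ and one of the $e_l$ received a mutation;
\item[(P3)] $e_1$ is the first cell on the edge of $x$.
\end{itemize}
A \emph{pattern} of the target lists the addresses of $e_1,\dots,e_j$ and $x$ in the binary tree below $y_0$, together with the rank of $i$ among the sites at which $x$ received a mutation.

Suppose that $x$ is prolific and $J\geq j$ in the limit tree. Explore downwards from the parent edge through unmarked edges, starting with the path to the edge of $x$. After finitely many steps the boundary of the explored region contains the edge of $x$ and at least $j-1$ others. The first cells of these $j$ edges satisfy (P2) and (P3). The other requirements hold once $A$ is large. So by \eqref{spine}, for any $\delta>0$ there are $A$ and a finite set of patterns such that all targets with $J\geq j$, apart from an expected number at most $(\delta+o(1))m$, are covered with a pattern in the set.

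Fix $A$ and one pattern. Let $N$ be the number of covered targets with this pattern that are linked. Then $N\leq Z(T-A)$, the population size at time $T-A$, and $Z(T-A)/m$ is bounded in $L^2$. So it is enough to show that $N=o_P(m)$.

\emph{Step 2: cutting and shuffling.} Call a cell alive at time $T-A$ \emph{selected} if its descendants at the addresses of $e_1,\dots,e_j$ exist and satisfy (P1) and (P2). List the selected cells as $y_1,\dots,y_M$, and write $e_{h,l}$ for these descendants of $y_h$. Each selected cell contributes at most one to $N$, and other cells contribute nothing.

Let the \emph{branch} $\beta_{h,l}$ be the tree of descendants of $e_{h,l}$ up to time $t$. It records which cells are living and which mutations each cell received, but it records no times. Its size is its number of living cells. Let $\cG$ record the list of selected cells and the complete histories and mutations of all cells outside the branches. In particular, $\cG$ determines the birth times of the $e_{h,l}$.

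Selection depends on the branches only through the survival of each one. So, given $\cG$, the branches are independent. A branch born at time $s$ has the law $Q_s$ of the tree grown from a cell born at $s$, conditioned to have living cells. A cell born at time $T-A$ neither divides nor dies before time $s\leq T+A$ with probability at least $e^{-2A(a+b)}$, and it then behaves as a cell born at $s$. It is also no more likely to have living descendants than a cell born at $s$. Hence $Q_s\leq e^{2A(a+b)}Q_{T-A}$. Together with \eqref{geo}, this shows that \eqref{hyp} holds given $\cG$, for a deterministic constant $K_0$. Define $\pi,\tilde\beta,X,R$ as above, with
\[
\Delta=\lfloor\min\{k,\Delta_0\}\rfloor .
\]
Then $m^j\Delta/k\to\infty$, and either $\Delta=1$ or $\Delta^2\leq kn/D$.

Let $U_i$ be the set of $h$ such that a strict ancestor of some $e_{h,l}$ received a mutation at $i$. By (P2), that cell is an ancestor of all of $e_{h,1},\dots,e_{h,j}$. Let $\cU=\{i:U_i\neq\emptyset\}$. These sets are $\cG$-measurable.

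Consider a mutation on a cell born at time $s$. It contributes nothing to $U_i$ if $s>T+A$. Otherwise, the number of indices that it contributes is at most one plus the number of the cell's descendants alive at time $T-A$. Subadditivity of $\log(1+\cdot)$ and Jensen's inequality give
\[
\EE\sum_i\log(1+|U_i|)\leq2aS\mu\int_0^{T+A}e^{\lambda s}\log\left(2+e^{\lambda(T-s)}\right)ds\leq cm .
\]
Fix $\eps>0$ and define the $\cG$-measurable event
\[
\mathcal A=\Big\{\eps m\leq M\leq m/\eps,\quad\sum_i\log(1+|U_i|)\leq m/\eps\Big\}.
\]
The two upper bounds fail with probability $O(\eps)$, and if $M<\eps m$ then $N<\eps m$. So it is enough to show that $N1_{\mathcal A}=o_P(m)$ for each $\eps$. On $\mathcal A$ we have $|\cU|\leq cM$, and $\min\{L,M\}\to\infty$ uniformly.

\emph{Step 3: the information in the reads.} In this step we condition on $\cG$ and assume $\mathcal A$. The shuffled branches determine $C$, and they determine $B_i$ for $i\notin\cU$. For $i\in\cU$, let $G_i$ be the number of living cells outside the branches that are mutated at $i$. Let $\zeta_i$ be the sum of the clone sizes of the mutations at $i$ within the branches. Then
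\[
0\leq B_i-G_i-\sum_{h\in U_i}X_h\leq\zeta_i .
\]
So the integer
\[
V_i=\Big\lfloor\frac{B_i-G_i}{\Delta}\Big\rfloor-\sum_{h\in U_i}R_h
\]
lies between $0$ and $|U_i|+\zeta_i$. By \eqref{sums}, Lemma \ref{noise} applies to the cells of the branches with $\nu=cMk$, and so $\EE\log(1+\zeta_i)\leq c\theta\leq c$. By \eqref{ent}, $V=(V_i)_{i\in\cU}$ satisfies $\HH(V)\leq cM$.

If $\Delta=1$, then $(\tilde\beta,R,V)$ determines every $B_i$, and so $\II(\pi;Y\mid\tilde\beta,R,V)=0$. Otherwise, for each $i\in\cU$ it determines a number $\bar B_i\leq C$ with $B_i\leq\bar B_i\leq B_i+\Delta$. We compare the law of the reads with the law obtained by putting $\bar B_i$ in place of $B_i$. The relative entropy of Binomial$(D,v)$ with respect to Binomial$(D,\bar v)$ is at most $D(v-\bar v)^2/(\bar v(1-\bar v))$. As $\bar B_i/(2C)\leq1/2$,
\[
\II(\pi;Y\mid\tilde\beta,R,V)\leq\sum_{i\in\cU}\EE\left[\frac{D\Delta^2}{C\bar B_i}\right]\leq kn\sum_{i\in\cU}\EE\left[\frac{1}{CB_i}\right].
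\]
For $h\in U_i$ we have $B_i\geq X_h$ and $C\geq\sum_{h'\neq h}X_{h'}$, and these two lower bounds are independent. Since $j\geq2$ and $\PP[|\beta_{h,1}|+|\beta_{h,2}|=z]\leq z(K_0/k)^2$, we have $\EE[1/X_h]\leq c/k$. By convexity, $\EE[1/\sum_{h'\neq h}X_{h'}]\leq c/(Mk)$. So each site contributes at most $cm/M\leq c$. In both cases, $\Xi=(V,Y)$ satisfies
\[
\II(\pi;\Xi\mid\tilde\beta,R)\leq cM .
\]

\emph{Step 4: from the estimator to a matching.} The data, and hence $\varphi$, are determined by $(\cG,\tilde\beta,\Xi)$. For $1\leq w\leq M$, let $i$ be the site of the mutation in $\tilde\beta_{w,1}$ that has the address and rank prescribed by the pattern. If there is exactly one $h$ such that a cell strictly between $y_h$ and $e_{h,1}$ received a mutation at $\varphi(i)$, put $g(w)=h$. Otherwise, or if $i$ does not exist, put $g(w)=0$. By Lemma \ref{shuffle}, on $\mathcal A$ the number of $h$ with $g(\pi_1(h))=h$ is $o_P(m)$.

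Suppose that $y_h$ contributes a linked target $(x,i)$ to $N$. The mutation at $\varphi(i)$ that links it lies on a strict ancestor of $e_{h,1}$, by (P3). It lies on a strict descendant of $y_h$, because $Z_{y_h}>Kk$. So $g(\pi_1(h))=h$, unless that mutation shares its site with another mutation on a cell born by time $T+A$. There are $O_P(m)$ such cells, so there are $O_P(S\mu^2m^2)$ such pairs of mutations. This is $o_P(m)$ because $\mu m\to0$. Hence $N1_{\mathcal A}=o_P(m)$.
\end{proof}

\subsection*{Proofs for Section \ref{sec:rec}}

\begin{proof}[Proof of Theorem \ref{recurrent}, part 1]
Here $f/f_j\to\infty$, and $k/m^j=nf^{j+1}$ exceeds $\theta$ by a positive power of $n$. So we can choose $\eta$ satisfying \eqref{eta} and $\eta/(\theta\log n)\to\infty$. Then \eqref{weak} holds, and the proof of Theorem \ref{positive} applies as written.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recurrent}, part 2]
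We follow the proof of Theorem \ref{negative} with two changes. First, take $\Delta=\lfloor\theta\rfloor$. Then $\Delta\leq k$ for large $t$, and on $\mathcal A$ the number $\min\{L,M\}$ exceeds a positive power of $n$. Second, call a mutation \emph{hidden} if its site is in $\cU$ and its cell is born after time $T+A$. Erase the hidden mutations from $\cG$ and from the branches.

Neither selection nor $\cU$ depends on mutations in cells born after $T+A$. So Steps 1 and 2 remain valid, including the comparison of $Q_s$ with $Q_{T-A}$. Step 4 uses only mutations on cells born by $T+A$, and $\mu m\to0$ since $\omega<\kappa$. We take $\Xi=((B_i)_{i\in\cU},Y)$, and it remains to replace Step 3. By Lemma \ref{shuffle}, it suffices to show that $\II(\pi;\Xi\mid\tilde\beta,R)$, computed given $\cG$, is $o_P(m\log n)$ on $\mathcal A$.

The reads add no information once $C$ and all the $B_i$ are known. Let $\cF$ record $\pi$, the whole genealogy with its times, and all mutations that are not hidden. The $B_i$, $i\in\cU$, are independent given $\cF$. So, given $\cG$,
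\begin{equation}\label{diff}
\II(\pi;\Xi\mid\tilde\beta,R)\leq\sum_{i\in\cU}\big(\HH(B_i\mid R)-\HH(B_i\mid\cF)\big).
\end{equation}
Put $\ell=\log^2n$. We compare both entropies with $\log\theta$.

\emph{The first entropy.} Now let $G_i$ count the living cells outside the branches that inherit a non-hidden mutation at $i$. Let $\zeta_i$ sum the clone sizes of the mutations at $i$ that are hidden or lie in a branch. Then
\[
0\leq B_i-G_i-\Delta\sum_{h\in U_i}R_h\leq\Delta|U_i|+\zeta_i .
\]
By \eqref{sums} and Markov's inequality, $\EE[\sum_yZ_y\mid\cG]\leq n\ell$ with probability $1-o(1)$. In that case $\EE[\zeta_i\mid\cG]\leq\theta\ell$ for every $i\in\cU$. On $\mathcal A$, \eqref{ent} then gives
\begin{equation}\label{first}
\sum_{i\in\cU}\HH(B_i\mid R)\leq|\cU|\log\theta+cm\log\ell .
\end{equation}

\emph{The second entropy.} Define $T'$ by $e^{\lambda T'}=\ell/\mu$. Then $e^{\lambda(t-T')}=\theta/\ell$, and $T+A<T'<t$ for large $t$. For any site $i$, let $\cN_i$ be the set of cells alive at time $T'$ that were born after $T+A$ and whose mother is not mutated at $i$. For $y\in\cN_i$, let $\xi_y$ indicate that $y$ received a mutation at $i$. Let $Z_y'$ be the number of living descendants of $y$ whose lineage has no mutation at $i$ strictly below $y$.

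Condition on the genealogy and on all mutation indicators except these $\xi_y$. Then $B_i$ is a constant plus $\sum_{y\in\cN_i}\xi_yZ_y'$. Let $\sigma_i$ be the conditional probability that $\sum_y(\xi_y-\xi_y')Z_y'=0$, where $\xi'$ is an independent copy of $\xi$. By Jensen's inequality, the conditional law of $B_i$ has entropy at least $-\log\sigma_i$. For $i\in\cU$ we have conditioned on more than $\cF$ (the permutations are independent of everything else), so
\begin{equation}\label{secondent}
\HH(B_i\mid\cF)\geq\log\theta-\EE[\log(1+\theta\sigma_i)\mid\cG].
\end{equation}

We bound the last term on average, without conditioning on $\cG$. Given the history up to time $T'$, the $Z_y'$ are independent values at time $t-T'$ of a birth-death process with rates $a(1-\mu)^2$ and $b+a\mu^2$. Its growth rate is $\lambda-2a\mu$, and $\mu t\to0$. So for large $t$, each $Z_y'$ is positive with probability at least $p/2$. Given that it is positive, its point probabilities are at most $c\ell/\theta$, by \eqref{geo}. Distinguish whether or not some $y$ has both $\xi_y\neq\xi_y'$ and $Z_y'>0$. This gives
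\[
\EE[\sigma_i\mid\text{history up to }T']\leq(1-p\mu/2)^{|\cN_i|}+c\ell/\theta .
\]
Call $i$ \emph{exceptional} if $|\cN_i|<\eps\ell/(4\mu)$. For any other site the last bound is at most $c\ell/\theta$. Every site of $\cU$ has a mutation on a cell born by time $T+A$. The set of sites with such a mutation is known at time $T'$ and has expected size $O(m)$. By Jensen's inequality, the sum of $\log(1+\theta\sigma_i)$ over the non-exceptional sites of $\cU$ therefore has expectation $O(m\log\ell)$.

It remains to count the exceptional sites. On $\mathcal A$ there are at least $\eps m$ cells at time $T-A$. By Chebyshev's inequality, outside an event of probability $o(1)$ there are then at least $\eps\ell/(2\mu)$ cells at time $T'$. Only $O_P(m)=o_P(1/\mu)$ of them were born by time $T+A$. The expected number of pairs consisting of a cell alive at time $T'$ and a site at which it is mutated is at most $2aS\mu T'\ell/\mu$. So only $O_P(\log n)=o_P(m)$ sites are mutated in more than $\eps\ell/(8\mu)$ cells at time $T'$. Hence only $o_P(m)$ sites are exceptional on $\mathcal A$. Each of them has $\log(1+\theta\sigma_i)\leq c\log n$, and $|\cU|\leq cm$ on $\mathcal A$. By bounded convergence,
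\[
\EE\Big[1_{\mathcal A}\sum_{i\in\cU}\log(1+\theta\sigma_i)\Big]=o(m\log n).
\]
Together with \eqref{diff}, \eqref{first} and \eqref{secondent}, this gives the required bound.
\end{proof}

\end{document}
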